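\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\I}{{\cal I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\tr}{\triangleright}
\newcommand{\bp}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}

\title{On the ultraviolet finiteness of interacting scalar fields
on the quantum Euclidean spaces $\R_q^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct interacting scalar field theories on the quantum Euclidean space
$\R_q^N$ nonperturbatively, for all $N\ge3$ and $0<q<1$. The action is built
from the Hermitean $q$-Laplacian, a polynomial potential and the Jackson
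integral. It is quantized by means of a unitary twist, following Grosse, Madore
and Steinacker. We express the twisted product through Rogers polynomials and
deduce that, for every even potential bounded below, the ultraviolet cutoffs can
be removed without any counterterm. If the potential has a unique minimum, the
volume cutoff can be removed too. The limit is non-Gaussian, and its correlation
functions are vacuum expectation values of Hermitean, $U_qso(N)$-covariant field
operators. The models $\phi^4$ on $\R_q^4$ and $\phi^6$ on $\R_q^3$ are
invariant under $q$-dilatations at every coupling and have a discrete spectrum
of scaling dimensions. Without the twist, the quartic interaction is finite if
and only if $N\le4$.
\end{abstract}

\noindent MSC-class: 81R50; 81R60; 81T08; 81T75; 33D45.

\section{Introduction}

One of the oldest motivations for noncommutative geometry in physics is the hope
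that a deformation of space will remove the ultraviolet divergences of quantum
field theory while keeping its symmetries. The work on this question falls into
two groups. The first concerns Moyal deformations. There the planar divergences
survive \cite{Filk}, and the main successes are theorems on renormalization
\cite{GW}. The second concerns spaces covariant under a quantum group, for which
$q$ itself was proposed as a regulator \cite{Maj,Wess}. Here the evidence has
been perturbative and conflicting. Oeckl \cite{Oe} found a finite one-loop
diagram on the quantum 2-sphere. Chaichian, Demichev and Pre\v snajder
\cite{CDP} found divergences on the quantum plane that are worse than the
undeformed ones. Grosse, Madore and Steinacker \cite{GMS} defined a covariant
path integral by means of a Drinfel'd twist, and applied it to the $q$-deformed
fuzzy sphere, which has finitely many modes.

The basic example in the second group is the quantum Euclidean space $\R_q^N$
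\cite{FRT,CSW}. For real $q$ its partial derivatives have a nonlinear
$\star$-structure \cite{OZ}, which made it hard even to write a real action.
Fiore \cite{F} reduced this $\star$-structure to a similarity transformation and
obtained a tractable kinetic term. He also raised the question of the right
propagator after quantization. Free wave functions have been studied further
since then (see e.g.\ \cite{Wa}). To our knowledge, however, no interacting
field on $\R_q^N$ has been constructed, and it was not known whether $q$ is a
regulator there.

The simplest diagram shows that the answer is not obvious. Expand the field on a
sphere $r=\mbox{const}$ in harmonics. The level $l$ has dimension
$d_l\sim l^{N-2}$ and quantum dimension $D_l\sim q^{-l(N-2)}$, and the kinetic
operator acts on it with a coefficient $a_l\sim q^{-l}$. At coincident points the
Green function is comparable to the first of the two sums
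\begin{equation}
\sum_l \frac{D_l}{a_l}=\infty ,\qquad\qquad \sum_l \frac{d_l}{a_l}<\infty .
\label{two}
\end{equation}
It therefore diverges for every $N\ge3$. On the other hand, a Gaussian integral
over $d_l$ real modes obeys equipartition, and so gives the second sum. The issue
is whether this gain is compatible with the symmetry, and whether it survives an
interaction, whose vertices grow exponentially with $l$.

We prove that, in the scheme of \cite{GMS}, both things happen in every
dimension.
\begin{enumerate}
\item For any even polynomial potential bounded below, the ultraviolet cutoffs
can be removed with the bare action held fixed. Not even normal ordering is
needed. If the minimum of the potential is unique, the infinite volume limit
exists as well. The limit is not Gaussian when the degree is at least 4
(Theorem \ref{main}).
\item The correlation functions are $U_qso(N)$-invariant and positive with
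respect to the $\star$-structure of $\R_q^N$. They come from Hermitean covariant
field operators (Theorem \ref{herm}).
\item On $\R_q^4$ the massless $\phi^4$ model is scale invariant and interacting
for every positive coupling. It has a unique vacuum and a discrete spectrum of
scaling dimensions (Theorem \ref{scale}). By contrast, the scaling limits of the
nearest-neighbour lattice $\phi^4_4$ model are Gaussian \cite{ADC}.
\item If one omits the twist and integrates over the Hermitean functions on
$\R_q^N$, the first conclusion still holds for $N\le4$. For $N\ge5$ the quartic
interaction diverges (Theorem \ref{naive}).
\end{enumerate}
The key to the first three results is an exact formula for the twisted product
(Theorem \ref{prod}). In it all quantum dimensions cancel, and what remains is a
triple product of Rogers polynomials, which grows at most linearly with $l$.

Our results concern scalar fields, and the symmetries we establish are the
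$q$-rotations and, where applicable, the $q$-dilatations. We make no claim about
$q$-translations, or about the limit $q\to1$ of the interacting measures.

Section \ref{preli} recalls the harmonic analysis on $\R_q^N$, the action and the
quantization prescription. Section \ref{rogers} describes the twisted product.
In section \ref{cutoffs} we remove the cutoffs and compute the propagator. In
section \ref{operators} we pass to field operators and treat the scale invariant
models. Section \ref{notwist} deals with the untwisted path integral. The longer
proofs are in the appendix.

\section{Preliminaries}
\label{preli}

We fix $N\ge3$ and $0<q<1$, and set
$$
\rho:=\frac N2-1,\qquad\qquad [t]:=\frac{q^t-q^{-t}}{q-q^{-1}} .
$$
Scalar products are antilinear in the first argument, and $\dagger$ denotes the
adjoint. The letters $C,c$ stand for positive constants that may change from line
to line and never depend on a cutoff.

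\subsection{Functions and integration on $\R_q^N$}

We refer to \cite{F,Ste,IK} for the facts in this subsection. The radius $r$ is
central in the algebra of $\R_q^N$. The elements $x^i/r$ generate the
$\star$-algebra $\A$ of the quantum sphere $S_q^{N-1}$. It is a module
$\star$-algebra over the compact form $U$ of $U_qso(N)$, whose action we write on
the left:
$$
g\tr(xy)=(g_{(1)}\tr x)(g_{(2)}\tr y),\qquad\qquad
(g\tr x)^\star=S(g)^\star\tr x^\star .
$$
It decomposes into spaces of spherical harmonics,
\begin{equation}
\A=\bigoplus_{l\ge0}V_l,\qquad V_0=\mathbb{C},\qquad
V_1V_l\subset V_{l+1}\oplus V_{l-1}.                       \label{deco}
\end{equation}
The $V_l$ are irreducible, pairwise inequivalent and stable under $\star$. The
polynomials of degree at most $l$ form $V_0\oplus\dots\oplus V_l$. The projection
$\omega$ onto $V_0$ is a faithful invariant state, and the scalar product
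$\la x,y\ra:=\omega(x^\star y)$ makes $\A$ a $\star$-representation of $U$.

Each irreducible representation $\lambda$ of $SO(N)$ has a deformation
$V_\lambda$, an irreducible $\star$-representation of $U$ with the same
character. Tensor product multiplicities are therefore undeformed. Let $Q\in U$
be the positive group-like element with $S^2(g)=QgQ^{-1}$. We put
\begin{equation}
d_\lambda:=\dim V_\lambda,\qquad
D_\lambda:=\Tr\nolimits_{V_\lambda}Q=\Tr\nolimits_{V_\lambda}Q^{-1},\qquad
\beta_\lambda:=(D_\lambda/d_\lambda)^{1/2}.
\end{equation}
The eigenvalues of $Q$ on $V_1$ are $1$ and $q^{N-2-2i}$, $i=0,\dots,N-2$. The
sequence $d_l$ is increasing, and $d_l\le C(l+1)^{N-2}$.

A function on $\R_q^N$ will be a map $\phi$ from the set of radii
$\{q^j:\,j\in\mathbb{Z}\}$ to $\A$. We call $r=q^j$ the $j$-th shell, and use the
Jackson integral
\begin{equation}
\int_q\phi\;d^N\!x:=(1-q)\sum_{j\in\mathbb{Z}}q^{jN}\,\omega\big(\phi(q^j)\big).
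\end{equation}

\subsection{The Laplacian and the action}

Let $\partial\cdot\partial$ be the Laplacian of the covariant calculus, and let
$\Lambda$ be the dilatation $r\mapsto q^{-1}r$. We use the kinetic term of
\cite[Sect.~4]{F}, in the picture where the coordinates act by multiplication.
Up to a positive constant its operator is $-\Box$, where
$\Box:=q^{1-N/2}\,\partial\cdot\partial\,\Lambda$. For $x\in V_l$ the commutation
relations of \cite[App.~A.1]{F} give
$$
\partial\cdot\partial\,(r^sx)=b\,(q^{s-l}-1)(q^{s+l+2\rho}-1)\,r^{s-2}x,
\qquad b:=\frac{(1+q^{2-N})^2}{(1-q^2)^2}.
$$
Thus $\Box$ is the difference operator
\begin{equation}
\Box\big(f(r)x\big)=\frac b{r^2}
\left[q^\rho f(qr)+q^{-\rho}f(q^{-1}r)-a_lf(r)\right]x,
\quad a_l:=q^{l+\rho}+q^{-l-\rho}.                          \label{box}
\end{equation}
It links $r$ only to $q^{\pm1}r$, which is why the Jackson integral is the
natural one. The action of a real scalar field with potential $P$, mass term
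included, is
\begin{equation}
{\cal S}(\phi)=\int_q\Big[-\frac12\,\phi\,\Box\phi+P(\phi)\Big]d^N\!x .
\label{action}
\end{equation}
There are two sources of ultraviolet trouble: each shell carries infinitely many
harmonics, and the shells accumulate at the origin.

\subsection{Twists and the path integral}

Let $H_l$ be the space of complex harmonics of degree $l$ on the ordinary sphere
$S^{N-1}$, with its normalized measure. We fix a unitary identification of each
irreducible $SO(N)$-module with its deformation. In particular $H_l=V_l$ as
Hilbert spaces, with $1$ corresponding to $1$. Every locally finite unitary
$SO(N)$-module $E$ then becomes a $U$-module $E^q$, and the two structures have
the same intertwiners.

By a {\it twist} we mean a family of unitary $U$-intertwiners
$$
F_{l,E}:\;(H_l\otimes E)^q\longrightarrow V_l\otimes E^q ,
$$
natural in $E$, and equal to the identity if $l=0$ or $E$ is trivial. These are
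the only properties of a Drinfel'd twist \cite{Dr} that we need. On
$H_{l_1}\otimes\dots\otimes H_{l_n}$ we set
$$
F^{(1)}:=1,\qquad\qquad
F^{(n)}:=(1\otimes F^{(n-1)})\,F_{l_1,\,H_{l_2}\otimes\dots\otimes H_{l_n}} .
$$

The quantization prescription is that of \cite{GMS}; see also \cite{FS}. The
integration variables $\phi(r)$ are real functions on the ordinary sphere, and
one integrates with respect to Lebesgue measure. Every product of $n$ fields,
whether in the action or in a correlation function, is interpreted as
\begin{equation}
F^{(n)}\big(\phi(r_1)\otimes\dots\otimes\phi(r_n)\big)\in\A^{\otimes n}.
\label{presc}
\end{equation}
In the action this tensor is then multiplied out in $\A$ and integrated. Let $m$
be the product of $\A$ and put $x*y:=mF(x\otimes y)$. By naturality, multiplying
out $F^{(n)}(x_1\otimes\dots\otimes x_n)$ gives
$x_1*(x_2*(\cdots*x_n))$. The action therefore depends on the twist only through
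the product $*$, which is $SO(N)$-invariant and need not be associative.

\section{The twisted product expressed by Rogers polynomials}
\label{rogers}

Define polynomials $p_l$ by $p_{-1}=0$, $p_0=1$ and
\begin{equation}
2t\,p_l(t)=\alpha_{l+1}p_{l+1}(t)+\alpha_lp_{l-1}(t),\qquad
\alpha_{l+1}^2:=\frac{[l+1][l+2\rho]}{[l+\rho][l+\rho+1]},\quad\alpha_{l+1}>0 .
\label{rec}
\end{equation}
They are the Rogers (continuous $q$-ultraspherical) polynomials with parameter
$q^{2\rho}$ and base $q^2$, orthonormal for a probability measure on $[-1,1]$
\cite[Sect.~7.4]{GR}. At $q=1$ they are Gegenbauer polynomials. Let
$\gamma_q(l,l',k)$ be the integral of $p_lp_{l'}p_k$ with respect to this measure.

Call $(l,l',k)$ {\it admissible} if $l+l'+k$ is even and the triangle
inequalities hold. By the linearization formula of Rogers \cite[Sect.~8.5]{GR},
and that of Dougall for $q=1$, the number $\gamma_q$ is positive on admissible
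triples and zero on all others. On admissible triples we set
\begin{equation}
\theta(l,l',k):=\left(\frac{\gamma_q(l,l',k)}{\gamma_1(l,l',k)}\right)^{1/2}.
\end{equation}
This is symmetric in its three arguments. For $f\in H_l$ and $f'\in H_{l'}$ define
\begin{equation}
M_ff':=\sum_k\theta(l,l',k)\,(ff')_k ,                      \label{Mf}
\end{equation}
where $(ff')_k$ is the $H_k$-component of the pointwise product.

To discuss hermiticity we need one more notation. Let $\I^q_l(\lambda,\lambda')$
be the space of intertwiners $T:V_l\otimes V_\lambda\to V_{\lambda'}$, with the
Hilbert norm defined by $TT^\dagger=\|T\|^2\,1$. We regard $T$ as an
operator-valued function $T(x)$ of $x\in V_l$, and put
$$
T^\sharp(x):=T(x^\star)^\dagger .
$$
The spaces $\I^1_l(\lambda,\lambda')$ are defined in the same way for $SO(N)$,
with complex conjugation in place of $\star$. A twist amounts to a family of
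unitaries
$$
u:\I^1_l(\lambda,\lambda')\to\I^q_l(\lambda,\lambda'),\qquad u(T)=TF^{-1}.
$$

\begin{theorem}\label{prod}
There is a twist such that, for $x\in H_l$, $y\in H_{l'}$ and
$T\in\I^1_l(\lambda,\lambda')$,
\begin{align}
x*y&=\sum_k\Big(\frac{\beta_l\beta_{l'}}{\beta_k}\Big)^{1/2}
\theta(l,l',k)\,(xy)_k,                                     \label{star}\\
u(T)^\sharp&=\frac{\beta_{\lambda'}}{\beta_\lambda}\;u(T^\sharp).
\label{adj}
\end{align}
For real $f\in H_l$, the operator $M_f$ is bounded and selfadjoint on
$L^2(S^{N-1})$, and
\begin{equation}
\|M_f\|\le C\,(l+1)^{(N+4)/4}\,\|f\| .                      \label{haag}
\end{equation}
\end{theorem}

\noindent
The proof is in appendix \ref{A1}. We use such a twist from now on.

The product (\ref{star}) is canonical. Since $V_k$ occurs at most once in
$V_l\otimes V_{l'}$, another twist changes its coefficients only by phases. Since
$\theta$ never vanishes, (\ref{star}) is the only choice that is real, continuous
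in $q$, and equal to the pointwise product at $q=1$.

The rescaling $x\mapsto\beta_l^{1/2}x$ on $H_l$ turns $*$ into the product
(\ref{Mf}), in which no quantum dimension is left. The estimate (\ref{haag}) is
then an analog of Haagerup's inequality \cite{Ha}.

\medskip\noindent
{\bf Remark.} For $N=4$ all $\alpha_l$ with $l\ge1$ equal $1$. Hence
$\theta\equiv1$, and $M_f$ is ordinary multiplication by $f$. In four dimensions
the twisted interaction is thus local on the ordinary sphere $S^3$.

\section{Removing the cutoffs}
\label{cutoffs}

\subsection{The interacting measure}

Let $X=\bigoplus_lX_l$ be the real Hilbert space $L^2(S^{N-1})$, decomposed into
harmonics. Let $a$ be the operator equal to $a_l$ on $X_l$, and $\Pi_L$ the
projection onto the levels $l\le L$. We change variables by
\begin{equation}
\phi(q^j)=c_0\,q^{-j\rho}\sum_l\beta_l^{-1/2}\chi_{j,l},\qquad
\chi_j=\sum_l\chi_{j,l}\in X,\qquad c_0^{-2}:=(1-q)\,b .     \label{chi}
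\end{equation}
By (\ref{box}) and (\ref{star}) the action (\ref{action}) becomes
\begin{align}
{\cal S}&=\sum_j\Big[\frac12\la\chi_j,a\chi_j\ra-\la\chi_j,\chi_{j+1}\ra
+I_j(\chi_j)\Big],                                          \label{chain}\\
I_j(\chi)&:=(1-q)\,q^{jN}\int P\big(c_0q^{-j\rho}t\big)\,dm_\chi(t).\nonumber
\end{align}
Here $m_\chi$ is the spectral measure of $M_\chi$ in the vector $1$. Its moments
are the diagonal values $W_n(\chi)$ of the multilinear forms
$$
W_n(\chi_1,\dots,\chi_n):=\la1,M_{\chi_1}\cdots M_{\chi_n}1\ra .
$$
In particular $I_j$ is real, and bounded below if $P$ is. Let $2K$ be the degree
of $P$. Apart from the $SO(N)$-invariance, we shall use only the following two
properties.

\begin{itemize}
\item[(H1)] There is a norm $|\chi|_*=\sum_l\kappa_l\|\chi_l\|$ with
$\sum_l\kappa_l(d_l/a_l)^{1/2}<\infty$, such that
$|W_n(\chi_1,\dots,\chi_n)|\le\prod_i|\chi_i|_*$ for $n\le2K$.
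\item[(H2)] If $\chi$ has finitely many levels, the $W_n(\chi)$ are the moments
of a probability measure $m_\chi$, and $W_2(\chi)=\|\chi\|^2$. Adding a constant
$s$ to $\chi$ translates $m_\chi$ by $s$.
\end{itemize}
The first follows from (\ref{haag}), with $\kappa_l=C(l+1)^{(N+4)/4}$. The second
holds because $M_\chi1=\chi$ and $M_1$ is the identity.

Let $\nu$ be the centred Gaussian measure on $X$ with covariance $a^{-1}$. This
operator is of trace class by (\ref{two}). By (H1) the norm $|\chi|_*$ is
$\nu$-integrable, so by Fernique's theorem it has Gaussian tails. Hence $I_j$ is
defined almost surely and has finite moments of all orders. On a finite set of
shells, every order of perturbation theory is therefore finite. Since
$a_l\ge a_0>2$, we can fix a number $\sigma$ with
\begin{equation}
1<\sigma<a_0/2,\qquad\qquad\int e^{\sigma\|\chi\|^2}d\nu<\infty . \label{sig}
\end{equation}

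For $L\le\infty$ and $j_-\le j_+$ we define the probability measure
\begin{equation}
\mu_{L,j_-,j_+}\;\propto\;
\exp\Big[\sum_{j=j_-}^{j_+-1}\la\chi_j,\chi_{j+1}\ra
-\sum_{j=j_-}^{j_+}I_j(\Pi_L\chi_j)\Big]\prod_{j=j_-}^{j_+}\nu(d\chi_j).
\label{cut}
\end{equation}
For finite $L$ the levels $l>L$ decouple. The remaining ones are distributed
according to the finite-dimensional integral of $e^{-{\cal S}}$ over fields of
level at most $L$, supported in $q^{j_+}\le r\le q^{j_-}$. So $L$ and $j_+$ are
the ultraviolet cutoffs, and $j_-$ is the volume cutoff.

\begin{theorem}\label{main}
Let $N\ge3$, $0<q<1$, and let $P$ be a real even polynomial, bounded below and
independent of the cutoffs.
\begin{enumerate}
\item For each $j_-$, the measures (\ref{cut}) converge as $L,j_+\to\infty$.
\item If $P(t)>P(0)$ for all $t\ne0$, or if $P=0$, they converge as
$L,j_+,-j_-\to\infty$.
\end{enumerate}
The limits may be taken jointly or in any order. The convergence holds in total
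variation on every finite set of shells, and all correlation functions converge.
The limit $\mu$ is $SO(N)$-invariant, and every $|\chi_j|_*$ has finite moments
of all orders. If $\deg P\ge4$, then $\mu$ is not Gaussian.
\end{theorem}

\noindent
The proof is in appendix \ref{A2}.

\subsection{The propagator}

Let $\{S_I\}$ be an orthonormal basis of $V_l$, and put
$Z_l:=\sum_IS_I\otimes S_I^\star$. Take $P=0$. Inverting the Jacobi matrix in
(\ref{chain}), we find that each component of $\chi_{j,l}$ has covariance
\begin{equation}
v_l\,q^{(l+\rho)|j-j'|},\qquad\qquad v_l:=\frac1{q^{-l-\rho}-q^{l+\rho}} .
\label{free}
\end{equation}
By (\ref{star}) with $k=0$, the twist maps the classical reproducing kernel of
$H_l$ to $\beta_l^{-1}Z_l$. The rescaling (\ref{chi}) contributes another factor
$\beta_l^{-1}$. Hence, for $r\le r'$,
\begin{equation}
\E\,F\big(\phi(r)\otimes\phi(r')\big)
=c_0^2\sum_l\frac{d_l}{D_l}\,v_l\,\frac{r^l}{r'^{\,l+N-2}}\;Z_l . \label{prop}
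\end{equation}
This is the propagator after quantization. It is the Green function of $-\Box$
with the level $l$ multiplied by $d_l/D_l$. The product in $\A$ sends $Z_l$ to
$D_l$ (Lemma \ref{L1}), so at coincident points (\ref{prop}) equals
$c_0^2\,r^{2-N}\sum_ld_lv_l$, which is finite.

As $q\to1$ we have $c_0^2v_l\to1/(2l+N-2)$, and (\ref{prop}) tends term by term
to the usual multipole expansion. The value at coincident points grows like
$(r|\ln q|)^{2-N}$, so $r|\ln q|$ plays the role of a shortest length.

\section{Hermitean fields and scaling dimensions}
\label{operators}

\subsection{Covariant field operators}

Let $\mu$ be one of the limits of Theorem \ref{main}. According to
(\ref{presc}), its correlation functions on $\R_q^N$ are the multilinear forms on
$\A$ given by
\begin{equation}
{\cal G}_{j_1\dots j_n}(x_1,\dots,x_n):=\E\,\Big\la
F^{(n)}\big(\phi(q^{j_1})\otimes\dots\otimes\phi(q^{j_n})\big),\,
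x_1\otimes\dots\otimes x_n\Big\ra .                          \label{corr}
\end{equation}
We now realize them by operators. Let ${\cal P}\subset L^2(\mu)$ be the space of
polynomials in the components of the field. It is a locally finite unitary
$SO(N)$-module, and hence a $\star$-representation of $U$. The constant function
$\Omega:=1$ is invariant.

For $x\in H_l$, let $R_j(x)$ be the operator of multiplication by
$\la\phi(q^j),x\ra$. Then $R_j:H_l\otimes{\cal P}\to{\cal P}$ is an
$SO(N)$-intertwiner, and $R_j^\sharp=R_j$ because $\phi$ is real. The twisted
operator $R_jF^{-1}$ is $U$-covariant, but (\ref{adj}) shows that it is Hermitean
only up to a similarity transformation. The derivatives in \cite{F} have the same
defect, and the remedy is again a central element. Let $\Theta$ act as
$\beta_\lambda^{1/2}$ on the isotypic component of type $\lambda$, and put
\begin{equation}
\Psi_j:=\Theta^{-1}R_j\,F^{-1}(1\otimes\Theta).               \label{Psi}
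\end{equation}
The block of $\Psi_j$ from $\lambda$ to $\lambda'$ is
$(\beta_\lambda/\beta_{\lambda'})^{1/2}\,u(R_{\lambda\to\lambda'})$. By
(\ref{adj}), its image under $\sharp$ is
$(\beta_{\lambda'}/\beta_\lambda)^{1/2}\,u(R_{\lambda'\to\lambda})$. This is the
block of $\Psi_j$ from $\lambda'$ to $\lambda$, so $\Psi_j^\sharp=\Psi_j$.

In a product of $\Psi$'s the inner factors $\Theta^{\pm1}$ cancel, and
$\Theta\Omega=\Omega$. By naturality of $F$ and induction on $n$, the vector
$\Theta\,\Psi_{j_1}(x_1)\cdots\Psi_{j_n}(x_n)\Omega$ is the random variable
$$
\big\la\phi(q^{j_1})\otimes\dots\otimes\phi(q^{j_n}),\;
(F^{(n)})^{-1}(x_1\otimes\dots\otimes x_n)\big\ra .
$$
Its expectation is (\ref{corr}), since $F^{(n)}$ is unitary. We have proved the
following.

\begin{theorem}\label{herm}
The operators $\Psi_j(x)$ on ${\cal P}$, $x\in\A$, satisfy
$$
\Psi_j(x)^\dagger=\Psi_j(x^\star),\qquad\qquad
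g\,\Psi_j(x)=\Psi_j(g_{(1)}\tr x)\,g_{(2)}\quad(g\in U),
$$
$$
{\cal G}_{j_1\dots j_n}(x_1,\dots,x_n)
=\la\Omega,\Psi_{j_1}(x_1)\cdots\Psi_{j_n}(x_n)\Omega\ra .
$$
In particular the correlation functions define a $U$-invariant positive
functional on the tensor $\star$-algebra of the finitely supported functions on
$\R_q^N$.
\end{theorem}

\subsection{The models $\phi^4$ on $\R_q^4$ and $\phi^6$ on $\R_q^3$}

Let $P(t)=gt^{2K}$ with $g\ge0$, and let $(N,K)$ be $(4,2)$ or $(3,3)$. Then
$N=2K\rho$, so the interaction is the same on all shells:
$$
I_j=I:=\hat g\,W_{2K},\qquad\qquad\hat g:=(1-q)\,c_0^{2K}g .
$$
We can thus use radial quantization \cite{FHJ}. Put $\nu_I:=e^{-I}\nu$, and let
${\sf T}$ be the operator on $L^2(\nu_I)$ with kernel $e^{\la\chi,\chi'\ra}$.
This kernel is the scalar product $\la e(\chi),e(\chi')\ra$ of two exponential
vectors in the Fock space over $X$. Hence ${\sf T}\ge0$, and by (\ref{sig})
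$$
\Tr{\sf T}=\int e^{\|\chi\|^2}d\nu_I<\infty .
$$
If ${\sf T}\psi=0$, then $\int e(\chi)\psi(\chi)\,d\nu_I=0$. The Fourier
transform of the measure $\psi\nu_I$ then vanishes, so $\psi=0$.

The kernel is strictly positive. By the Perron--Frobenius theorem the largest
eigenvalue $t_0$ is simple, with a positive normalized eigenvector $\psi_0$,
which is necessarily $SO(N)$-invariant. Define ${\sf H}\ge0$ by
$q^{\sf H}={\sf T}/t_0$. Write (\ref{cut}), with $L=\infty$, in terms of powers
of ${\sf T}$, and let $j_\pm\to\pm\infty$. For $j_1\le\dots\le j_n$ and bounded
functions $f_i$ this gives
\begin{equation}
\E\prod_if_i(\chi_{j_i})=\la\psi_0,\,f_1\,q^{(j_2-j_1){\sf H}}f_2\cdots
q^{(j_n-j_{n-1}){\sf H}}f_n\,\psi_0\ra .                     \label{FK}
\end{equation}
By the Schwarz inequality $|{\sf T}\psi(\chi)|\le C\|\psi\|e^{\|\chi\|^2/2}$. So
multiplication by a polynomial, composed with ${\sf T}$, is bounded, and
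(\ref{FK}) extends to polynomials $f_i$.

Now apply the construction (\ref{Psi}) to the smallest subspace that contains
$\psi_0$ and is stable under ${\sf T}$ and the $R_0(x)$. It gives Hermitean
covariant operators $\Psi(x)$. Since ${\sf H}$ commutes with $SO(N)$, it commutes
with $\Theta$, and $1\otimes{\sf H}$ commutes with $F$. The computation of the
previous subsection therefore applies unchanged.

It remains to see how the spectrum depends on the coupling. Let $N=4$. The
nonzero eigenvalues of ${\sf T}$ are those of the Fock space operator
$$
G(\hat g):=\int|e(\chi)\ra\la e(\chi)|\;e^{-\hat gW_4(\chi)}\,d\nu .
$$
This is analytic for ${\rm Re}\,\hat g>0$. We have $0\le W_4\le|\chi|_*^4$. By
Fernique's theorem and (\ref{sig}), the function
$e^{\delta|\chi|_*^2+\|\chi\|^2}$ is $\nu$-integrable for small $\delta>0$.
Therefore
\begin{equation}
\|G^{(n)}(\hat g)\|\le\int|\chi|_*^{4n}e^{\|\chi\|^2}d\nu\le C^{n+1}(n!)^2
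\qquad\mbox{for }{\rm Re}\,\hat g\ge0 .                      \label{gev}
\end{equation}
At $\hat g=0$, formula (\ref{free}) shows that $\psi_0^2\nu$ is the Gaussian
measure with variances $v_l$, and that ${\sf H}$ is the second quantization of
the operator with eigenvalues $l+1$. Its lowest nonzero eigenvalue $\Delta_1=1$
is simple, with eigenvector $v_0^{-1/2}s\,\psi_0$, where $s:=\la1,\chi\ra$.

A simple eigenvalue is locally an analytic function of the operator, and bounds
of the form (\ref{gev}) are preserved under composition with analytic maps. So
$\Delta_1(\hat g)$ obeys such bounds in a small half-disc. By the
Nevanlinna--Sokal theorem \cite{So}, it is the Borel sum of its Taylor series
there for positive $\hat g$. First order perturbation theory gives
$$
|\ln q|\;\Delta_1'(0)=\E_0\big[(s^2/v_0-1)\,W_4\big],
$$
where $\E_0$ refers to $\psi_0^2\nu$. Write $\chi=s+\chi'$. By (H2), the part of
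$W_4$ that is even in $s$ and depends on $s$ equals $s^4+6s^2\|\chi'\|^2$. The
expectation is thus $12v_0^2+12v_0\sum_{l\ge1}d_lv_l$. The following theorem sums
up this subsection.

\begin{theorem}\label{scale}
Consider $P=gt^4$ on $\R_q^4$ or $P=gt^6$ on $\R_q^3$, with any $g\ge0$. The law
of $(\chi_j)$ is invariant under the dilatation $j\mapsto j+1$ and the inversion
$j\mapsto-j$. There is a selfadjoint operator ${\sf H}\ge0$ commuting with $U$,
with $\Tr q^{\sf H}<\infty$, whose kernel is spanned by an invariant vector
$\psi_0$. There are Hermitean covariant operators $\Psi(x)$ such that, for
$j_1\le\dots\le j_n$,
$$
{\cal G}_{j_1\dots j_n}(x_1,\dots,x_n)=q^{-\rho\sum_ij_i}\,
\la\psi_0,\Psi(x_1)\,q^{(j_2-j_1){\sf H}}\,\Psi(x_2)\cdots\Psi(x_n)\psi_0\ra .
$$
For $N=4$ and small $\hat g$, the lowest nonzero eigenvalue of ${\sf H}$ is the
Borel sum of its perturbation series, which begins with
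$$
\Delta_1=1+\frac{12\,\hat g\,v_0}{|\ln q|}\sum_{l\ge0}(l+1)^2v_l+O(\hat g^2).
$$
\end{theorem}

\noindent
The eigenvalues of ${\sf H}$ are the scaling dimensions of the model. The formula
for ${\cal G}$ implies reflection positivity with respect to the unit sphere.

\section{The path integral without the twist}
\label{notwist}

One may also quantize (\ref{action}) as is customary for matrix models, by
integrating over the Hermitean $\A$-valued functions $\phi$ with Lebesgue
measure. Then $X_l$ is the Hermitean part of $V_l$, with scalar product
${\rm Re}\,\omega(xy)$, and
$$
W_n(\chi_1,\dots,\chi_n)=\omega(\chi_1\cdots\chi_n).
$$
Formulae (\ref{chi}) and (\ref{chain}) hold with the factors $\beta_l^{-1/2}$
omitted. Property (H2) holds because $\omega$ is a state. This prescription does
not have the covariance of the previous one built into it, and its ultraviolet
behaviour depends on the dimension.

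\begin{theorem}\label{naive}
Consider the untwisted path integral.
\begin{enumerate}
\item For $N=3,4$, property (H1) holds for every $K$. Hence all the conclusions
of Theorem \ref{main} hold, except the $SO(N)$-invariance.
\item For $N\ge5$, $\omega\big((\Pi_L\chi)^4\big)\to\infty$ in $\nu$-probability
as $L\to\infty$.
\end{enumerate}
\end{theorem}

\noindent
The proof is in appendix \ref{A3}. In four dimensions, then, $q$ regularizes all
these interactions in both schemes. For $N\ge5$ we leave open whether the
untwisted measures have a limit that is singular with respect to the free one.

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{prod} and related lemmas}
\label{A1}

\begin{lemma}\label{L1}
For $x,y\in V_l$ we have $\la y^\star,x^\star\ra=\la x,Qy\ra$. Moreover
$\sum_IS_IS_I^\star=D_l$. If $T\in\I^q_l(\lambda,\lambda')$, then
$T^\sharp\in\I^q_l(\lambda',\lambda)$ and
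\begin{equation}
D_\lambda\|T^\sharp\|^2=D_{\lambda'}\|T\|^2 .                 \label{frob}
\end{equation}
\end{lemma}

\bp
Define $B>0$ on $V_l$ by $\la x,By\ra=\la y^\star,x^\star\ra$. The relation
$(g\tr x)^\star=S(g)^\star\tr x^\star$ gives $BgB^{-1}=S^2(g)$, so $B$ is a
positive multiple of $Q$. Since $\star$ is an involution, $\Tr B=\Tr B^{-1}$.
Hence $B=Q$. The element $\sum_IS_IS_I^\star$ is invariant, and therefore a
scalar. Applying $\omega$ shows that it equals $\Tr Q=D_l$.

The intertwining property of $T$ reads $T(g\tr x)=g_{(1)}T(x)S(g_{(2)})$. Taking
adjoints gives the same property for $T^\sharp$. Choose the $S_I$ to be
eigenvectors of $Q$, with eigenvalues $Q_I$. Then $S'_I:=Q_I^{-1/2}S_I^\star$ is
an orthonormal basis, and $QT(S'_I)Q^{-1}=Q_I^{-1}T(S'_I)$. Therefore
$$
D_\lambda\|T^\sharp\|^2=\sum_IQ_I\Tr\big(Q^{-1}T(S'_I)^\dagger T(S'_I)\big)
=\sum_I\Tr\big(Q^{-1}T(S'_I)T(S'_I)^\dagger\big)=D_{\lambda'}\|T\|^2 .
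$$
\ep

Let $m_q(l,l',k)\in\I^q_l(l',k)$ be the $V_k$-component of the product
$V_l\otimes V_{l'}\to\A$, and let $c_q(l,l',k)$ be its squared norm. The next
lemma agrees with the known description of the zonal spherical functions on
$S_q^{N-1}$ \cite{Su}. We give a direct proof.

\begin{lemma}\label{L2}
For $0<q\le1$,
$$
c_q(l,l',k)=\gamma_q(l,l',k)\,\Big(\frac{D_lD_{l'}}{D_k}\Big)^{1/2}.
$$
\end{lemma}

\bp
Regard $Z_l$ as an element of the algebra $\A\otimes\A^{op}$. Then
$$
Z_lZ_{l'}=\sum_{I,J}S_IS_J\otimes(S_IS_J)^\star ,
$$
where $S_I,S_J$ run over orthonormal bases of $V_l,V_{l'}$. Under the
identification $x\otimes y^\star\leftrightarrow|x\ra\la y|$, the element $Z_k$ is
the projection onto $V_k$. The element $Z_lZ_{l'}$ is $mm^\dagger$, with $m$
restricted to $V_l\otimes V_{l'}$. By Schur's lemma,
\begin{equation}
Z_lZ_{l'}=\sum_kc_q(l,l',k)\,Z_k .                            \label{hyp}
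\end{equation}
By (\ref{deco}), $Z_1Z_l$ involves only $Z_{l\pm1}$. The coefficient of $Z_{l+1}$
is not zero, because $V_1$ generates $\A$. So $Z_l$ is a polynomial of degree $l$
in $Z_1$, and the $Z_l$ commute with each other.

Define a functional on their span by $\varepsilon(Z_k)=\delta_{k0}$. By Lemma
\ref{L1},
$$
\varepsilon(Z_lZ_{l'})=\sum_{I,J}|\omega(S_IS_J)|^2=\delta_{ll'}D_l .
$$
Thus the polynomials $\tilde p_l:=D_l^{-1/2}Z_l$ are orthonormal, and
$\varepsilon(Z_lZ_{l'}Z_k)=c_q(l,l',k)D_k$. It suffices to show that they satisfy
(\ref{rec}).

Put $w_l:=\varepsilon(Z_1Z_lZ_{l+1})$ and $w_{-1}:=0$. Apply the map
$x\otimes y\mapsto xy$ to (\ref{hyp}) for the product $Z_1Z_l$. By Lemma \ref{L1},
\begin{equation}
D_1D_l=w_l+w_{l-1}.                                           \label{ww}
\end{equation}
The characters are undeformed, so
$$
\sum_lD_lz^l=\frac{1-z^2}{\det_{V_1}(1-zQ)}
=\frac{1+z}{\prod_{i=0}^{N-2}(1-zq^{N-2-2i})}=(1+z)\sum_lG_lz^l .
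$$
By the $q$-binomial theorem, $G_l=\prod_{i=1}^l[i+2\rho]/[i]$. Hence
$D_l=G_l+G_{l-1}$, and (\ref{ww}) gives $w_l=D_1G_l$. Now put
$e:=q^\rho+q^{-\rho}$. The identity $[t+\rho]+[t-\rho]=e\,[t]$ gives
$$
D_l=e\,G_l\,\frac{[l+\rho]}{[l+2\rho]},\qquad\qquad
D_{l+1}=e\,G_l\,\frac{[l+\rho+1]}{[l+1]} .
$$
Consequently
$$
\varepsilon(Z_1\tilde p_l\tilde p_{l+1})=\frac{D_1G_l}{(D_lD_{l+1})^{1/2}}
=\frac{D_1}e\,\alpha_{l+1}.
$$
This is (\ref{rec}) in the variable $2t=eZ_1/D_1$.
\ep

\begin{lemma}\label{L3}
For $0<q<1$ we have $\gamma_q(l,l',k)\le C(l+1)$, with $C$ independent of
$l,l',k$.
\end{lemma}

\bp
Put $\tau:=q^{2\rho}\in(0,1)$. By \cite[Sect.~7.4]{GR},
$$
p_l(\cos\vartheta)=h_l^{-1/2}\sum_{n=0}^l
\frac{(\tau;q^2)_n(\tau;q^2)_{l-n}}{(q^2;q^2)_n(q^2;q^2)_{l-n}}\,
e^{i(l-2n)\vartheta},\qquad
h_l=\frac{(1-\tau)(\tau^2;q^2)_l}{(1-\tau q^{2l})(q^2;q^2)_l}.
$$
The coefficients are at most $(q^2;q^2)_\infty^{-2}$, and
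$h_l\ge(1-\tau)(\tau^2;q^2)_\infty>0$. So $|p_l|\le C(l+1)$ on $[-1,1]$. Apply
the Schwarz inequality to $p_{l'}$ and $p_k$.
\ep

\subsubsection*{Proof of Theorem \ref{prod}}

By (\ref{frob}), $J_qT:=(D_\lambda/D_{\lambda'})^{1/2}\,T^\sharp$ defines an
antiunitary map $\I^q_l(\lambda,\lambda')\to\I^q_l(\lambda',\lambda)$, and
$J_q^2=1$. Define $J_1$ likewise. Condition (\ref{adj}) says that $uJ_1=J_qu$.

Some of these spaces contain a distinguished unit vector. It is
$c_q^{-1/2}m_q(l,l',k)$ for an admissible triple, and the identity for $l=0$.
Left multiplication is a $\star$-representation of $\A$, so
$m_q(l,l',k)^\sharp=m_q(l,k,l')$. Hence $J_q$ maps distinguished vectors to
distinguished vectors, and the same is true of $J_1$.

For each unordered pair $\lambda\ne\lambda'$, choose $u$ on
$\I^1_l(\lambda,\lambda')$ so that it matches the distinguished vectors, if there
are any. Define it on $\I^1_l(\lambda',\lambda)$ as $J_quJ_1$. For
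$\lambda=\lambda'$, the maps $J_1,J_q$ are conjugations on spaces of the same
dimension. In this case let $u$ match two real orthonormal bases, chosen to begin
with the distinguished vectors if there are any.

This defines a twist that satisfies (\ref{adj}) and $m_qF=(c_q/c_1)^{1/2}m_1$ on
admissible triples. On the other triples $m_q=0$. By Lemma \ref{L2},
$c_q/c_1=\theta^2\beta_l\beta_{l'}/\beta_k$, which proves (\ref{star}).

Let $f\in H_l$ be real. The operator $M_f$ is symmetric because $\theta$ is real
and symmetric. Consider its block from $H_{l'}$ to $H_k$, with $k\ge l'$. By
Lemmas \ref{L2} and \ref{L3}, the squared norm of this block is at most
$$
\theta^2c_1\|f\|^2=\gamma_q\,\Big(\frac{d_ld_{l'}}{d_k}\Big)^{1/2}\|f\|^2
\le C(l+1)\,d_l^{1/2}\|f\|^2 .
$$
The blocks with $k<l'$ are adjoints of these. The difference $k-l'$ takes at most
$l+1$ values. For each value, the sum of the corresponding blocks has norm equal
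to the supremum of their norms. So $\|M_f\|\le C(l+1)^{3/2}d_l^{1/4}\|f\|$, which
gives (\ref{haag}).
\ep

\subsection{Proof of Theorem \ref{main}}
\label{A2}

Let $\nu_j$ be the probability measure proportional to $e^{-I_j(\Pi_L\chi)}\nu$.
It is symmetric under $\chi\mapsto-\chi$. In case 1 of the theorem, $j_-$ is
fixed and the constants may depend on it. The next two lemmas are a simple form
of superstability estimates \cite{Ru}.

\begin{lemma}\label{L4}
We have $\int e^{\sigma\|\chi\|^2}d\nu_j\le C$, uniformly in $j$ and $L$. After
normalization, the density of $\nu_j$ with respect to $\nu$ is bounded uniformly
in $L$, for each $j$.
\end{lemma}

\bp
We may assume that $P$ is not constant. After adding a constant to $P$ we have
$$
c_1\tilde P\le P\le c_2\tilde P,\qquad\qquad\tilde P(t):=t^{2k}+t^{2K}.
$$
In case 1 we take $k=0$. In case 2 we make $P(0)=0$, and $2k\ge2$ is the lowest
degree in $P$. Put $s_j:=c_0q^{-j\rho}$. There is an $R_0$ such that
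$c_1\tilde P(R_0s_j)\ge c_2\tilde P(s_j)$ for all relevant $j$. In case 2 this
follows from $k\ge1$. In case 1 it follows because $s_j$ is bounded below for
$j\ge j_-$.

Put $e_j:=c_2(1-q)q^{jN}\tilde P(s_j)$. By (H2) and Jensen's inequality,
$I_j(\Pi_L\chi)\ge e_j$ when $\|\Pi_L\chi\|\ge R_0$. By (H1),
$I_j(\Pi_L\chi)\le e_j$ on the set $B:=\{|\chi|_*\le1\}$. We have $\nu(B)>0$,
since $|\chi|_*$ is a convergent sum of independent terms, each of which is
arbitrarily small with positive probability. The normalization constant of
$\nu_j$ is thus at least $e^{-e_j}\nu(B)$. As $I_j\ge0$, this proves the second
claim.

Splitting the integral at $\|\Pi_L\chi\|=R_0$ gives
$$
\int e^{\sigma\|\Pi_L\chi\|^2}d\nu_j\le e^{\sigma R_0^2}
+\nu(B)^{-1}\int e^{\sigma\|\chi\|^2}d\nu .
$$
The levels $l>L$ are independent of the others and distributed as under $\nu$.
They contribute a further bounded factor, by (\ref{sig}).
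\ep

\begin{lemma}\label{L5}
On any interval $Y\subset[j_-,j_+]$, the marginal of (\ref{cut}) has density at
most $C\exp\sum_{j\in Y}\|\chi_j\|^2$ with respect to $\prod_{j\in Y}\nu_j$. The
constant does not depend on $Y$ or on the cutoffs being removed.
\end{lemma}

\bp
We integrate out the shells from the left. Put $f_{j_-}:=1$ and
$$
f_{j+1}(\chi):=\int e^{\la\chi,\chi'\ra}\,\eta_j(d\chi'),\qquad\qquad
\eta_j:=\frac{f_j\,\nu_j}{\int f_j\,d\nu_j}.
$$
By induction $\eta_j$ is symmetric, so $f_{j+1}$ is even and $f_{j+1}\ge1$. Also
$$
f_{j+1}\le A_je^{\|\chi\|^2/2},\qquad\qquad A_j:=\int e^{\|\chi\|^2/2}d\eta_j .
$$
Since $\sigma>1$, Lemma \ref{L4} gives an $R$ such that
$\int_{\|\chi\|>R}e^{\|\chi\|^2}d\nu_j\le1/2$ for all $j$ and $L$. Using
$\int f_jd\nu_j\ge1$ we obtain
$$
A_j\le e^{R^2/2}+\tfrac12A_{j-1},\qquad\qquad A_{j_--1}:=1 .
$$
Hence $A_j\le2e^{R^2/2}$. The same bounds hold for the functions $f'_j$ obtained
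by integrating from the right.

For $Y=[i,i']$, the density is proportional to
$$
f_i(\chi_i)\,\exp\Big[\sum_{j=i}^{i'-1}\la\chi_j,\chi_{j+1}\ra\Big]\,
f'_{i'}(\chi_{i'})\;\le\;4e^{R^2}\exp\sum_{j\in Y}\|\chi_j\|^2 .
$$
The integral of the left side is at least $1$. Indeed, each successive
integration takes an even function $\ge1$ to an even function $\ge1$.
\ep

\subsubsection*{Convergence}

By Lemmas \ref{L4} and \ref{L5}, the probability that $\|\chi_j\|>R$ is at most
$\epsilon(R)$, uniformly in $j$ and in the cutoffs, where $\epsilon(R)\to0$ as
$R\to\infty$. We now use an exchange argument in the spirit of \cite{vdB}, and
describe it for case 2. Let $\mu',\mu''$ be two of the measures (\ref{cut}), with
the same $L$, whose ranges of shells both contain $[-n,n]$. Let $f$ be a bounded
function of the shells in $[-i,i]$, where $i<n$.

Split the weight of each bond between neighbouring shells as
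$$
e^{\la\chi,\chi'\ra}=k_0+k_1,\qquad\qquad
k_0:=e^{-R^2}\,1_{\|\chi\|\le R}\,1_{\|\chi'\|\le R},\qquad k_1\ge0 .
$$
Enlarge the probability space by a label on each bond that records the term
chosen. Call the bond {\it cut} if the term is $k_0$. Given the field, the labels
are independent. A bond whose two ends have norm at most $R$ is cut with
probability at least $e^{-2R^2}$.

Take independent samples of $\mu'$ and $\mu''$. Let ${\cal C}$ be the event that
some bond in $[-n,-i]$ and some bond in $[i,n]$ are cut in both samples. On
${\cal C}$, exchange the fields and labels of the two samples between the
innermost such bonds. This is an involution. It preserves the joint measure
because $k_0$ factorizes. Hence
$$
|\mu'(f)-\mu''(f)|\le2\,\|f\|_\infty\,\mathbb{P}({\cal C}^c).
$$
Call a bond {\it bad} if one of its four ends, in the two samples, has norm
greater than $R$. Each bond is bad with probability at most $4\epsilon(R)$. By
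Markov's inequality, more than half of the $n-i$ bonds on a given side are bad
with probability at most $8\epsilon(R)$. Therefore
$$
\mathbb{P}({\cal C}^c)\le16\,\epsilon(R)+2\big(1-e^{-4R^2}\big)^{(n-i)/2}.
$$
Let first $n\to\infty$ and then $R\to\infty$. This shows that the marginals on
$[-i,i]$ are Cauchy in total variation as $j_\pm\to\pm\infty$, uniformly in $L$.
In case 1 the argument is the same, with a cut on the right only.

For fixed $j_\pm$, property (H1) gives $I_j(\Pi_L\chi)\to I_j(\chi)$ almost
surely. By dominated convergence, the measures (\ref{cut}) converge in total
variation as $L\to\infty$. Together with the uniformity in $L$, this proves that
the joint limit and the iterated limits exist and agree. The limiting marginals
are consistent, and so define $\mu$. It inherits the $SO(N)$-invariance of
(\ref{cut}).

By Lemmas \ref{L4} and \ref{L5}, the densities on a fixed interval $Y$ with
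respect to $\prod_{j\in Y}\nu$ are bounded by
$C_Y\exp\sum_{j\in Y}\|\chi_j\|^2$. By (\ref{sig}) and H\"older's inequality,
this bound remains integrable after multiplication by any polynomial in the
$|\chi_j|_*$. This gives the statements about moments and correlation functions.

\subsubsection*{The limit is not Gaussian}

For $L=\infty$, the conditional law of $\chi_j$ given $\chi_{j\pm1}$ is
proportional to
$$
\exp\big[\la\chi_j,\chi_{j-1}+\chi_{j+1}\ra-I_j(\chi_j)\big]\,\nu(d\chi_j).
$$
This property passes to the limit in total variation. Condition further on the
levels $l\ge1$ of $\chi_j$. By (H2), the remaining variable $\la1,\chi_j\ra$ then
has a Lebesgue density whose logarithm is a polynomial of degree $2K$, provided
$2K\ge4$. The conditional laws of a Gaussian measure are Gaussian, so $\mu$ is
not Gaussian.
\ep

\subsection{Proof of Theorem \ref{naive}}
\label{A3}

Let $n:=\lfloor(N-1)/2\rfloor$. On $\ell^2(\mathbb{N}^n)$, with basis $|p\ra$,
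put
$$
z_j|p\ra=q^{p_j}|p\ra,\qquad s_j|p\ra=(1-q^{2p_j})^{1/2}|p-e_j\ra,\qquad
\zeta_j:=z_1\cdots z_j,\quad\zeta_0:=1 .
$$
Let $w$ range over $\{\pm1\}$ for odd $N$ and over the unit circle for even $N$,
with the normalized Haar measure $dw$. After rescaling and relabelling, the
coordinates of $S_q^{N-1}$ are represented by the operators
$$
y_j=\zeta_{j-1}s_j\quad(1\le j\le n),\qquad\qquad y_0=\zeta_nw
$$
and their adjoints \cite{HL}. The invariant state is
\begin{equation}
\omega(x)=c\int\Tr\Big(x\prod_{j=1}^nz_j^{N-2j}\Big)\,dw .    \label{trace}
\end{equation}
Indeed, both sides vanish on odd polynomials and on elements of nonzero weight.
Both satisfy the deformed cyclic property
$\omega(y_j^\star x)=q^{N-2j}\omega(xy_j^\star)$ of \cite{Ste}. Take $x=y_jf$,
where $f$ is a monomial in the $\zeta_i^2$, so that $y_jf=q^{2k}fy_j$ for some
$k\ge0$. Then
$$
(1-q^{N-2j+2k+2})\,\omega(\zeta_j^2f)=(1-q^{N-2j+2k})\,\omega(\zeta_{j-1}^2f).
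$$
This determines $\omega$ recursively on the remaining elements.

We grade operators by the shift they produce in $p$ and by the character of $w$.
This grading is determined by weight and parity, so each $V_l$ is graded.
Different degrees are orthogonal for both $\omega(x^\star y)$ and
$\omega(xy^\star)$.

\subsubsection*{The case $N\le4$}

Here $n=1$, and we drop the index on $z$ and $s$. A Hermitean $x\in V_l$ has at
most $(2l+1)^2$ homogeneous components. Each of them, or its adjoint, has the
form
$$
w^kz^{|k|}f(z^2)\,s^m,\qquad\qquad m\ge0,\qquad \deg f\le e:=\lfloor(l-m-|k|)/2\rfloor .
$$
This operator maps $|i+m\ra$ to $x_i|i\ra$, where $|x_i|$ lies between two
positive constants times $q^{|k|i}|f(q^{2i})|$. Since $N-2\le2$, formula
(\ref{trace}) gives $|x_i|\le Cq^{-i}\|x\|$.

For $i>e$ we interpolate $f$ at the nodes $1,q^2,\dots,q^{2e}$. On $[0,q^{2e}]$
the Lagrange polynomials are bounded by $(q^2;q^2)_\infty^{-2}$. Hence
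$|x_i|\le C\sum_{i'\le e}|x_{i'}|\le Cq^{-e}\|x\|$. For all $i$ we thus have
$$
|x_i|\le C\,q^{-\min(i,\,(l-m)/2)}\,\|x\| .
$$
Let $0<\epsilon<1$ and $0\le t\le(1-\epsilon)/2$. Multiplication by $z^{-t}$ on
the left and by $z^{t+\epsilon}$ on the right changes the entry $x_i$, of the
component or of its adjoint, by a factor at most $q^{\epsilon i-tm}$. Summing
over the components, we get
\begin{equation}
\|z^{-t}\,x\,z^{t+\epsilon}\|_{op}\le C(l+1)^2\,q^{-(1-\epsilon)l/2}\,\|x\| .
\label{weighted}
\end{equation}
Take $\epsilon=1/(6K)$. For $k\le2K$ and $\chi_1,\dots,\chi_k$ with finitely many
levels, write
$$
\chi_1\cdots\chi_k\,z^{N-2}=(\chi_1z^\epsilon)(z^{-\epsilon}\chi_2z^{2\epsilon})
\cdots(z^{-(k-1)\epsilon}\chi_kz^{k\epsilon})\;z^{N-2-k\epsilon}.
$$
The last factor is of trace class. So (\ref{trace}) and (\ref{weighted}) give
(H1), with $\kappa_l=C(l+1)^2q^{-(1-\epsilon)l/2}$. The summability condition
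holds because $a_l\ge q^{-l}$. Appendix \ref{A2} uses only (H1) and (H2), except
for the $SO(N)$-invariance, so the first claim follows.

\subsubsection*{The case $N\ge5$}

Write $\chi$ for $\Pi_L\chi$, put $|i\ra:=|i,0,\dots,0\ra$, and let
$x_{ii'}:=\int\la i|x|i'\ra\,dw$. By (\ref{trace}),
$$
\omega(\chi^4)\ge c\sum_{i\ge1}|(\chi^2)_{i0}|^2 .
$$
Under $\nu$, the parts of $\chi$ belonging to different pairs of opposite degrees
are independent and symmetric. Fix $i\ge1$, and consider the part of degree zero
and the part containing $\chi_{i0}$. Project $(\chi^2)_{i0}$ orthogonally onto
the random variables that are odd in each of these two parts. The result is
$(\chi_{ii}+\chi_{00})\chi_{i0}$. Therefore
$$
\E\,|(\chi^2)_{i0}|^2\ge\E\,|\chi_{ii}+\chi_{00}|^2\;\E\,|\chi_{i0}|^2 .
$$
For a real linear functional $\ell$ and a Hermitean $x\ne0$ of degree at most
$l\le L$, the Schwarz inequality gives
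$$
\E\,\ell(\chi)^2\ge\frac{\ell(x)^2}{\la x,ax\ra}\ge\frac{\ell(x)^2}{a_l\|x\|^2}.
$$
Let $2i\le L$. The choice $x=y_1^i+y_1^{\star i}$ has $x_{i0}\ge c$ and
$\|x\|\le2$, so $\E|\chi_{i0}|^2\ge cq^i$. The choice $x=y_1^{\star i}y_1^i$ has
$x_{00}=0$ and $x_{ii}\ge c$. It is a positive contraction supported on
$p_1\ge i$, so $\|x\|^2\le q^{(N-2)i}$. This gives
$\E|\chi_{ii}+\chi_{00}|^2\ge cq^{(4-N)i}$. Altogether, for $L\ge2$,
$$
\E\,\omega(\chi^4)\ge c\sum_{1\le i\le L/2}q^{(5-N)i}\ge cL .
$$
Finally, a nonnegative polynomial $Y$ of degree 4 in Gaussian variables satisfies
$\mathbb{P}(Y\le\delta\,\E Y)\le C\delta^{1/4}$, with a universal constant
\cite{CW}. Hence $\omega(\chi^4)\to\infty$ in probability.
\ep

\end{document}
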